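\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{subsection}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\ca}[1]{{\mathcal{#1}}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\sheafhom}{\mathcal{H}om}
\newcommand{\LogPic}{\on{LogPic}}
\newcommand{\AH}{\on{AH}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\ghost}{\overline{\mathsf{M}}}
\newcommand{\gp}{\mathsf{gp}}
\newcommand{\trop}{\mathsf{trop}}
\newcommand{\LOG}{\mathsf{log}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\mdeg}{\underline{\on{deg}}\,}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
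\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\title{The minimal root stack for roots of line bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holmes and Orecchia extend the $r$-torsion of the jacobian of a family of prestable curves to a finite flat group scheme over a root stack of the base. We determine, in all characteristics, exactly which roots are needed to extend this group together with the torsor of $r$th roots of a line bundle. The answer is an explicit root stack which depends on the multidegree. It is in general larger than theirs, over which the torsor need not extend. It is universal among all bases with toric singularities that carry an extension, and among all normal bases if the extension is required to be compatible with the semiabelian jacobian. An example over a normal surface shows that one cannot drop both conditions. The results hold more generally for division points on log abelian varieties.
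\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X/S$ be a prestable curve of genus $g$, let $r$ be a positive integer, and let $\ca L$ be a line bundle on $X$ whose degree on each fibre is a multiple of $r$. Over the open locus $U\subseteq S$ where $X$ is smooth, the $r$-torsion $J[r]$ of the jacobian is a finite flat group scheme, and the $r$th roots of $\ca L$ form a torsor under it. Both usually ramify along the boundary. Given $T\to S$, we define an \emph{extension over $T$} to be a finite flat group scheme $G/T$ and an fppf $G$-torsor $P$, identified over $T\times_SU$ with this group and this torsor. Write $J^0$ for the semiabelian scheme of line bundles of multidegree zero. We call an extension \emph{adapted} if the identification of the groups extends to a homomorphism $J^0_T[r]\to G$.

The main theorem of Holmes and Orecchia \cite[Theorem 1.1]{HO}, which generalises work of Chiodo \cite{Ch08}, asserts that an extension exists over a certain root stack $\tilde S\to S$, independent of $\ca L$. They observe that $\tilde S$ is less ramified than Chiodo's stack, which raises the question of how much ramification is really needed. Our first main theorem answers this with a universal property.

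\begin{theorem}\label{thm:main}
There is a root stack $\tilde S_{\ca L}\to S$ with the following properties.
\begin{enumerate}
\item There is a functorial adapted extension over $\tilde S_{\ca L}$. The stabilisers of $\tilde S_{\ca L}\to S$ act faithfully on the fibres of the torsor.
\item Let $T$ be a normal locally noetherian $S$-scheme in which $T\times_SU$ is dense. An adapted extension over $T$ exists if and only if $T\to S$ lifts to $\tilde S_{\ca L}$. The lift is unique up to unique isomorphism.
\item Suppose in addition that $T$ has toric singularities (for example, $T$ is regular), or that $r$ is invertible on $T$. If there is any extension over $T$, adapted or not, then $T\to S$ lifts to $\tilde S_{\ca L}$.
\end{enumerate}
\end{theorem}

Here \emph{toric singularities} means that each strict local ring is log regular for some log structure, which need not be related to $X$. Because lifts are unique, the theorem passes to algebraic stacks $S$ and $T$ by descent.

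The stack $\tilde S_{\ca L}$ is easy to write down. Near a fibre with dual graph $\Gamma$ and smoothing parameters $t_e$, it is obtained by extracting $r$th roots of the monomials
\[
\prod_e t_e^{\,w(e)\gamma(e)},
\]
where $\gamma$ runs over $H_1(\Gamma)$, and $w$ over the $1$-chains whose boundary is the multidegree of $\ca L$ modulo $r$. The map $\tilde S_{\ca L}\to S$ is proper, flat and quasi-finite, commutes with base change, and is an isomorphism over the locus of compact type.

The stack $\tilde S$ of \cite{HO} is our $\tilde S_{\ca O}$, so it is optimal for the group. For the torsors it is too small, and that half of \cite[Theorem 1.1]{HO} needs a correction. Call a subcurve $Z$ of a geometric fibre a \emph{two-tail} if $Z$ and its complementary subcurve are connected and meet in exactly two points. Call $X/S$ \emph{versal} if $S$ is smooth over the stack of prestable curves, taken over $\bb Z$ or over a field.

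\begin{theorem}\label{thm:comparison}
The natural map $\tilde S_{\ca L}\to\tilde S_{\ca O}$ is an isomorphism if and only if $r$ divides the degree of $\ca L$ on every two-tail. If this fails and $X/S$ is versal, there is no extension over $\tilde S_{\ca O}$. In particular, for $S=\Mbar_g$ with $g\ge3$ and $r\mid k(2g-2)$, the torsor of $r$th roots of $\omega^{\otimes k}$ extends over $\tilde S_{\ca O}$ if and only if $r\mid 2k$.
\end{theorem}

When $r$ is not invertible, $J[r]$ can have many finite flat models, and Theorem \ref{thm:main}(3) covers all of them. One would like it to hold for every normal $T$. We show that it does not.

\begin{theorem}\label{thm:counter}
For every prime $p\ge5$ there is a generically smooth prestable curve of genus one, over the spectrum $S$ of a normal complete local ring of dimension two and characteristic $p$, such that $J[p]$ extends to a finite flat group scheme over $S$, but $\tilde S_{\ca O}\to S$ (formed with $r=p$) has no section.
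\end{theorem}

We do not decide whether there are such examples in residue characteristic $2$ or $3$.

There is also a logarithmic version of Theorem \ref{thm:main}. It needs no hypothesis on the base, and it is not restricted to jacobians.

\begin{theorem}\label{thm:log}
Let $A$ be a log abelian variety of dimension $g$ over a log scheme $S$, and let $a\in A(S)$. There is a root stack $\tilde S_a\to S$ such that a morphism of log schemes $T\to S$ factors through $\tilde S_a$ if and only if the fibre of $r\colon A\to A$ over $a$ becomes strict and finite locally free of degree $r^{2g}$ over $T$. Assertions (1)--(3) of Theorem \ref{thm:main} hold for $\tilde S_a$, with $U$ the locus where the log structure is trivial.
\end{theorem}

The necessity of the roots was previously known in the following cases.
\begin{enumerate}
\item Over a discrete valuation ring in which $r$ is invertible, Chiodo \cite{Ch09} gives criteria for both the group and the torsor.
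\item Over a $p$-adic discrete valuation ring, the case of the group follows from work of Gunton \cite{Gu}, which uses torsion $p$-adic Hodge theory.
\item Over $\bb C$, the local monodromy of $J[r]$ along the boundary of $\Mbar_g$ is computed in \cite{PdJ}.
\end{enumerate}

\begin{remark}
It is well known that the torsion of a log abelian variety is a log finite group scheme \cite{KKN15}, and so becomes classical after extracting sufficiently many roots. See \cite{In,MP} for recent related results.
\end{remark}

\subsection{Strategy of proof}
Existence is proved in Section \ref{sec:division} by the method of \cite{HO}: first divide by $r$ tropically, and then in the semiabelian part. The difference is that we keep track of the tropicalisation of $a$.

For the converse, in Section \ref{sec:universal}, we write the generic torsor as the sum of a torsor that extends and the Kummer torsor of some of the monomials above. An adapted extension forces the Kummer torsor to extend. Over a discrete valuation ring every extension maps to one for which this argument works, so the monomials have valuation divisible by $r$ at \emph{every} discrete valuation over the base. For toric singularities this is enough.

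We specialise to curves in Section \ref{sec:curves}. In Section \ref{sec:counter} we construct the counterexample, by gluing copies of the $p$-torsion of a supersingular deformation over a punctured regular surface.

\section{Background}

\subsection{Root stacks}\label{sec:rootstacks}
All log structures are fine and saturated, and $\ghost_S=\M_S/\ca O_S^\times$. Let $\Lambda$ be a sheaf of groups with $\ghost_S^\gp\subseteq\Lambda\subseteq\ghost_S^\gp\otimes\bb Q$, locally generated by finitely many sections, and let $\sQ$ be the saturation of $\ghost_S$ in $\Lambda$. The \emph{root stack} $S_\Lambda$ classifies those log morphisms $T\to S$ which carry $\Lambda$ into $\ghost_T^\gp$. It is represented by a log algebraic stack, proper and quasi-finite over $S$. We use two descriptions of the underlying stack; see \cite[\S4]{BV} and \cite[\S2.3]{HO}.

\begin{itemize}
\item[(R1)] The log structure gives a symmetric monoidal functor from $\ghost_S$ to line bundles with a section. Sections of $S_\Lambda\to S$ are extensions of this functor to $\sQ$.
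\item[(R2)] Near a geometric point $s$ choose a chart $\ghost_s\to\ca O_S$, written $m\mapsto t^m$. Then, \'etale locally,
\[
S_\Lambda=\bigl[\Spec\bigl(\ca O_S\otimes_{\bb Z[\ghost_s]}\bb Z[\sQ_s]\bigr)\big/\Delta\bigr],\qquad \Delta=\sheafhom(\Lambda_s/\ghost_s^\gp,\bb G_m),
\]
and $\Delta$ is the stabiliser at $s$.
\end{itemize}
If $\ghost_s=\bb N^E$, then $\Lambda_s\cap[0,1)^E$ is a basis of $\bb Z[\sQ_s]$ over $\bb Z[\ghost_s]$, so $S_\Lambda\to S$ is flat near $s$.

\subsection{Log abelian varieties}
Write $\bb G_m^\LOG$ and $\bb G_m^\trop$ for the sheaves $T\mapsto\M_T^\gp(T)$ and $T\mapsto\ghost_T^\gp(T)$. A log abelian variety $A/S$ of dimension $g$ is a sheaf of abelian groups on log schemes over $S$, for the strict \'etale topology. We need only the following parts of its definition and basic structure \cite[\S\S3, 4, 7, 9]{KKN08}.

\begin{itemize}
\item[(A1)] There is an exact sequence
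\[
0\to A^0\to A\xrightarrow{\ \trop\ }\sheafhom(\sX,\bb G_m^\trop)^\dagger/\sY\to0,
\]
where $A^0$ is a semiabelian scheme of dimension $g$, strict over $S$. The sheaves $\sX$ and $\sY$ come from the small \'etale site of $S$, and are locally quotients of constant lattices. The stalk $\sX_s$ is the character group of the maximal torus of $A^0_s$, and $\sY_s$ is a lattice of the same rank. A pairing $\sX\times\sY\to\ghost_S^\gp$ embeds $\sY$ in $\sheafhom(\sX,\bb G_m^\trop)^\dagger$. The dagger denotes a boundedness condition, which holds for a homomorphism as soon as it holds for a positive multiple of it.
\item[(A2)] The diagonal of $A$ is representable by finite morphisms.
\item[(A3)] On log schemes over a geometric point $s$ there is a homomorphism
\[
u\colon\sheafhom(\sX_s,\bb G_m^\LOG)^\dagger\to A_s
\]
which extends the inclusion of the maximal torus, and for which $\trop\circ u$ is the natural projection.
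\end{itemize}

\subsection{Log curves and their jacobians}
We give a prestable curve $X/S$ its canonical log structure \cite{FK}. This commutes with base change, and is trivial on $S$ exactly over $U$. Let $\Gamma$ be the dual graph at a geometric point $s$, with an orientation chosen on its set $E$ of edges. Then $\ghost_s=\bb N^E$, with generators $\ell_e$ corresponding to the smoothing parameters $t_e$. For integral $1$-chains $w$, $w'$ we put
\[
\langle w,w'\rangle=\sum_{e\in E}w(e)w'(e)\,\ell_e .
\]
Molcho and Wise \cite{MW} prove that $\LogPic^0_{X/S}$ is a log abelian variety, with $A^0=J^0$ and $\sX_s=\sY_s=H_1(\Gamma)$, and with this pairing.

\begin{lemma}\label{lem:trop}
Let $\ca L$ have total degree zero, and let $w$ be a $1$-chain whose boundary $\partial w$ is the multidegree $\mdeg\ca L$. Then $\trop(\ca L)$ is represented at $s$ by $\pm\langle w,-\rangle$.
\end{lemma}
\begin{proof}
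Up to a conventional sign, the tropicalisation of $\ca L$ in \cite{MW} is the torsor, under the sheaf of linear functions on $\Gamma$, of piecewise linear functions with divisor $\mdeg\ca L$. The functions with slopes $w$ reduce this to a torsor under the constant sheaf $\ghost_s^\gp$, whose monodromy around a cycle $\gamma$ is $\langle w,\gamma\rangle$.
\end{proof}

\section{Division by $r$ on a log abelian variety}\label{sec:division}

Let $A/S$ be a log abelian variety of dimension $g$ and let $a\in A(S)$. We write $S(a/r)$ for the fibre of $r\colon A\to A$ over $a$.

\subsection{The root stack $\tilde S_a$}

\begin{definition}
For a geometric point $s$, let $\Phi_s\subseteq\Hom(\sX_s,\ghost_s^\gp)$ be the set of representatives of $\trop(a)$; it is a coset of $\sY_s$. We put
\[
\Lambda(a)_s=\ghost_s^\gp+\sum_{\varphi\in\Phi_s}\tfrac1r\varphi(\sX_s),\qquad \tilde S_a=S_{\Lambda(a)} .
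\]
\end{definition}

By (A1) these groups are the stalks of a sheaf which is locally generated by finitely many sections. Taking differences of representatives shows that $\Lambda(0)\subseteq\Lambda(a)$.

\begin{theorem}\label{thm:existence}
A log morphism $T\to S$ factors through $\tilde S_a$ if and only if $T\times_SS(a/r)$ is representable by a log scheme which is strict and finite locally free of degree $r^{2g}$ over $T$. In that case $A_T[r]$ is a strict finite locally free group scheme containing $A^0_T[r]$ as an open subgroup, and $T\times_SS(a/r)$ is an fppf torsor under it.
\end{theorem}
\begin{proof}
We may replace $S$ by $T$. The first condition then says that every $\varphi\in\Phi_s$ is divisible by $r$, for every $s$.

Call a solution of $r\bar b=\trop(a)$ a \emph{tropical root}. Locally, the tropical roots are the classes of $\varphi/r$, where $\varphi$ is a representative of $\trop(a)$ which is divisible by $r$. Since $\bb G_m^\trop$ is torsion free, $\varphi$ and $\varphi'$ give the same tropical root exactly when $\varphi-\varphi'\in r\sY$. A tropical root lifts \'etale locally to a section $b$ of $A$, and its preimage in $S(a/r)$ is then
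\begin{equation}\label{eq:piece}
b+\{c\in A^0: rc=a-rb\}.
\end{equation}
This is a torsor under $A^0[r]$. It is therefore strict, flat, quasi-finite and of finite presentation, and it has degree $r^{2g-h}$ at a point of toric rank $h$.

On strict schemes over $s$, it follows that $S(a/r)$ is represented by a finite scheme of degree $Nr^{2g-h}$, where $N$ counts the classes in $\Phi_s/r\sY_s$ that are divisible by $r$. There are $r^h$ classes in all. So the second condition implies the first.

Assume the first condition, and choose a representative $\varphi$ locally. Then $y\mapsto(\varphi+y)/r$ identifies the sheaf of tropical roots with $\sY/r\sY$, on all log schemes over $S$. This is a strict \'etale algebraic space, locally covered by finitely many sections. Hence $S(a/r)$ is a strict algebraic space, locally covered by finitely many open subspaces \eqref{eq:piece}, and all its fibres have degree $r^{2g}$. It is separated by (A2), and so it is a scheme. Over a strict local ring of $S$ its finite part is flat of degree $r^{2g}$, and hence is the whole scheme. Thus $S(a/r)$ is finite locally free.

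The same applies to $A[r]$, since $\Lambda(0)\subseteq\Lambda(a)$, and $A^0[r]$ is one of the open subspaces \eqref{eq:piece}. Finally $S(a/r)$ is formally principal homogeneous under $A[r]$ and faithfully flat, so it is a torsor.
\end{proof}

Applying this to strict maps from schemes to $\tilde S_a$, we obtain a finite locally free group scheme $\ca G$ and a $\ca G$-torsor $\ca P$ on the underlying stack of $\tilde S_a$. Their formation commutes with base change.

\subsection{The action of the stabilisers}
Let $s=\Spec k$ be a geometric point, and let $\Delta$ be the stabiliser of $\tilde S_a$ at $s$. Put $\mu=\sheafhom(\sX_s,\mu_r)$; over $k$ this is the $r$-torsion of the maximal torus of $A^0_s$. Each $\varphi\in\Phi_s$ defines a homomorphism
\[
\rho_\varphi\colon\Delta\to\mu,\qquad\delta\mapsto\delta\circ(\varphi/r).
\]
The fibre $\ca P_s$ is the disjoint union of the $A^0_s[r]$-torsors $\ca P_{s,\varphi}$ lying over the tropical roots $\varphi/r$, for $\varphi\in\Phi_s/r\sY_s$. The next computation follows the proof of \cite[Proposition 3.9]{HO}; its analogue for twisted curves is in \cite{Ch08}.

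\begin{lemma}\label{lem:action}
The group scheme $\Delta$ acts on $\ca P_{s,\varphi}$ by translation through $\rho_\varphi$. In particular it acts faithfully on $\ca P_s$.
\end{lemma}
\begin{proof}
Let $B$ be a $k$-algebra, and let $T$ be $\Spec B$ with the log structure $\ca O_T^\times\oplus\sQ_s$ pulled back from $\tilde S_a$. An element $\delta\in\Delta(B)$ acts through the automorphism $(c,m)\mapsto(c\,\delta(m),m)$ of $\M_T$. Put $\psi=(1,\varphi/r)\in\Hom(\sX_s,\M_T^\gp)$. Every point of $\ca P_{s,\varphi}(B)$ has the form $b+u(\psi)$ with $b\in A^0(B)$. The automorphism fixes $b$, because $A^0$ is strict over $S$, and it multiplies $\psi$ by $\rho_\varphi(\delta)$. The first claim now follows from (A3). The kernels of the $\rho_\varphi$ have trivial intersection by the definition of $\Lambda(a)$, which gives the second.
\end{proof}

\section{The universal property}\label{sec:universal}

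In this section the underlying scheme of $S$ is normal and locally noetherian, and the open locus $U$ where the log structure is trivial is dense. Thus $A_U$ is an abelian scheme. Extensions of $A_U[r]$ and of the torsor $U(a/r)$ are defined as in the introduction, and adapted extensions are defined using $A^0$. A \emph{section} of $\tilde S_a\to S$ means a section of the map of underlying stacks.

For a geometric point $s$, we write $R$ for the strict local ring and $K$ for its fraction field. A chart gives a homomorphism $\ghost_s^\gp\to K^\times$, $m\mapsto t^m$. Consider the condition
\[
t^{\varphi(x)}\in R^\times(K^\times)^r\quad\text{for all $s$, all $\varphi\in\Phi_s$ and all $x\in\sX_s$.}\tag{$*$}
\]

\subsection{Sections of the root stack}

\begin{lemma}\label{lem:sections}
The map $\tilde S_a\to S$ has a section if and only if $(*)$ holds. A section is unique up to unique isomorphism.
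\end{lemma}
\begin{proof}
Since $U$ is dense, the line bundles with section occurring in (R1) are effective Cartier divisors, and so are all their roots. These have no automorphisms. A section is therefore an extension to $\sQ$ of the homomorphism from $\ghost_S$ to the sheaf of effective Cartier divisors. On a normal scheme the Cartier divisors form a torsion-free sheaf, and a divisor is effective if a positive multiple is. So there is at most one such extension, and it exists exactly when each map $\ghost_s^\gp\to K^\times/R^\times$ extends to $\Lambda(a)_s$. This is $(*)$.
\end{proof}

\subsection{Kummer classes}\label{sec:kummer}
Fix $s$, and replace $S$ by $\Spec R$ for this subsection. Let $H$ be the finite part of $A^0[r]$; it is an open and closed subgroup, finite flat over $R$. The inclusion of $\mu$ in the geometric closed fibre of $H$ lifts uniquely to a closed immersion $\mu\to H$ over $R$. Indeed, its Cartier dual is a map from a finite scheme to a constant one, and $R$ is strictly henselian.

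For $\varphi\in\Phi_s$, let
\[
\kappa_\varphi\in H^1(K,\mu)=\Hom\bigl(\sX_s,K^\times/(K^\times)^r\bigr)
\]
be the class of $x\mapsto t^{\varphi(x)}$, where cohomology is fppf. The following decomposition is modelled on those of Raynaud for $1$-motives \cite{Ra94} and of Kato for log finite group schemes \cite{Ka23}.

\begin{proposition}\label{prop:decomposition}
For every $\varphi\in\Phi_s$ there is an $H$-torsor $Z_\varphi$ over $R$ such that the class of $S(a/r)_K$ in $H^1(K,A_K[r])$ is the image of $[Z_{\varphi,K}]\pm\kappa_\varphi$.
\end{proposition}
\begin{proof}
Write $\tilde S_a=[\Spec R'/\Delta]$ as in (R2). The ring $R'$ is finite over $R$ and local, with the same residue field, and $(R')^\Delta=R$. Since $H$ is open and closed in $\ca G$, the quotient $\ca P/H$ is finite \'etale over $\tilde S_a$. It is constant over $R'$, and $\Delta$ acts trivially on its closed fibre $\Phi_s/r\sY_s$ by Lemma \ref{lem:action}. So it is constant over $\tilde S_a$. Hence $\ca P$ is a disjoint union of $H$-torsors $\ca P_\varphi$, and as a $\ca G$-torsor it is induced from any one of them.

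Let $\ca K_\varphi$ be the pushout of the $\Delta$-torsor $\Spec R'\to\tilde S_a$ along $\rho_\varphi\colon\Delta\to\mu\subseteq H$. Its generic fibre has class $\kappa_\varphi$. By Lemma \ref{lem:action}, for a sign depending only on conventions, $\Delta$ acts trivially on the closed fibre of the $H$-torsor $\ca P_\varphi\mp\ca K_\varphi$. The algebra of this torsor is a finite free $R'$-module, graded by the characters of $\Delta$, whose closed fibre lies in degree zero. It therefore has a basis of degree zero, and is pulled back from $R$. Pullback of vector bundles from $R$ to $\tilde S_a$ is fully faithful, since $(R')^\Delta=R$, so the torsor structure descends too. This gives $Z_\varphi$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $R_1$ be a normal noetherian local ring with $R\subseteq R_1\subseteq K$. Let $G$ be a finite flat group scheme over $R_1$ and $P$ a $G$-torsor, with generic fibres $A_K[r]$ and $S(a/r)_K$. Suppose that one of the following holds:
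\begin{enumerate}
\item the inclusion $H_K\to G_K$ extends to a homomorphism $H_{R_1}\to G$;
\item $R_1$ is a discrete valuation ring.
\end{enumerate}
Then $t^{\varphi(x)}\in R_1^\times(K^\times)^r$ for all $\varphi\in\Phi_s$ and $x\in\sX_s$.
\end{lemma}
\begin{proof}
Note that $G$ is commutative, by flatness.

(1) Push $Z_\varphi$ out to $G$ and subtract it from $P$. By Proposition \ref{prop:decomposition} we obtain a $G$-torsor $P'$ over $R_1$ whose generic fibre is induced from $\pm\kappa_\varphi$. The composite $\mu\to H_{R_1}\to G$ is a closed immersion. Indeed, its Cartier dual is a homomorphism to a constant group which is surjective over $K$, and is therefore faithfully flat.

The quotient $P'/\mu$ is finite over $R_1$, and it has a $K$-point whose preimage in $P'$ is the $\mu$-torsor $\pm\kappa_\varphi$. Since $R_1$ is normal, this point extends to an $R_1$-point. Its preimage is a $\mu$-torsor over $R_1$ extending $\pm\kappa_\varphi$. We conclude because $H^1(R_1,\mu_r)=R_1^\times/(R_1^\times)^r$.

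(2) We use the schematic closures of \cite[\S2]{Ra74}. Let $N\subseteq H_{R_1}\times G$ be the closure of $\{(h,-h):h\in H_K\}$. It is a finite flat subgroup, because $R_1$ is a discrete valuation ring. The group $G'=(H_{R_1}\times G)/N$ is finite flat, and addition identifies its generic fibre with $G_K$. It receives homomorphisms from both $H_{R_1}$ and $G$. Now apply (1) to $G'$ and the pushout of $P$.
\end{proof}

\subsection{Adapted extensions}

\begin{theorem}\label{thm:adapted}
An adapted extension over $S$ exists if and only if $\tilde S_a\to S$ has a section. In that case the pullback of $(\ca G,\ca P)$ is the unique extension $(G,P)$ in which $A^0[r]$ is an open subgroup of $G$.
\end{theorem}
\begin{proof}
The pullback of $(\ca G,\ca P)$ along a section contains $A^0[r]$ as an open subgroup by Theorem \ref{thm:existence}, so it is adapted. Conversely, an adapted extension gives $(*)$ by Lemma \ref{lem:key}(1) with $R_1=R$, and Lemma \ref{lem:sections} gives a section.

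Uniqueness can be checked over each $R$. If $A^0[r]$ is open in $G$, then $G/H$ is finite \'etale, so $G$ and $P$ are disjoint unions of $H$-torsors. Given two such extensions, the identification of their generic fibres is $H$-equivariant. An isomorphism between the generic fibres of two $H$-torsors extends uniquely, since the scheme of isomorphisms is finite over the normal ring $R$.
\end{proof}

\subsection{Arbitrary extensions}

\begin{theorem}\label{thm:arbitrary}
Suppose that an extension over $S$ exists. Then $\tilde S_a\to S$ has a section in each of the following cases:
\begin{enumerate}
\item $r$ is invertible at every point of $S\setminus U$ of codimension one in $S$;
\item the class groups of the strict local rings of $S$ have no $r$-torsion;
\item $S$ has toric singularities.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (1) every extension $(G,P)$ is adapted. Indeed, $A^0[r]$ is \'etale, hence normal, over the points in question, so the map to the finite scheme $G$ extends over them. It then extends over the remaining locus of codimension at least two, since $A^0[r]$ is flat and $G$ is affine over the normal scheme $S$.

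In the other cases we verify $(*)$. Put $f=t^{\varphi(x)}$. By Lemma \ref{lem:key}(2),
\begin{equation}\label{eq:valuations}
r\mid v(f)\quad\text{for every discrete valuation $v$ of $K$ that is non-negative on $R$.}
\end{equation}
In particular $\on{div}f=rD$ for a Weil divisor $D$ on $\Spec R$. In case (2), $D$ is principal and we are done.

In case (3), let $N\to R$ be a chart of a log regular structure, with $N$ its ghost monoid at the closed point. We use three facts about log regular local rings.
\begin{itemize}
\item The class group of $R$ is that of $N$; in particular it is generated by boundary divisors \cite{Is}.
\item An element of $K^\times$ whose divisor lies in the boundary is a unit times the image of an element of $N^\gp$ \cite[Theorem 11.6]{Ka94}.
\item Every primitive $n\in\Hom(N,\bb N)$ is induced by a discrete valuation of $K$ which is non-negative on $R$. It is the valuation of the divisor attached to the ray of $n$, on the modification given by a subdivision containing that ray \cite[\S\S9--10]{Ka94}.
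\end{itemize}
By the first two facts, $f$ agrees modulo $R^\times(K^\times)^r$ with the image of some $m\in N^\gp$. By the third and \eqref{eq:valuations}, $r\mid n(m)$ for all $n\in\Hom(N,\bb N)$. These $n$ generate the dual of $N^\gp$, so $m\in rN^\gp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
The first assertion and (1) are Theorem \ref{thm:existence} and Lemma \ref{lem:action}. For (2) and (3), give $T$ the log structure pulled back from $S$, and apply Lemma \ref{lem:sections} and Theorems \ref{thm:adapted} and \ref{thm:arbitrary}.
\end{proof}

\begin{remark}
Normality is needed. For the Tate curve with parameter $q=t^2$ over $\bb C[[t^2,t^3]]$, the group $J[2]$ is constant and so extends, but $q$ is not a unit times a square in this ring.
\end{remark}

\section{Roots of a line bundle}\label{sec:curves}

\subsection{The root stack $\tilde S_{\ca L}$}
We return to $X/S$ and $\ca L$ as in the introduction. Following \cite{HO}, let $S(\ca L^{1/r})$ be the fibre of $r\colon\LogPic_{X/S}\to\LogPic_{X/S}$ over $\ca L$. A \emph{weighting} at $s$ is an integral $1$-chain $w$ on $\Gamma$ with $\partial w\equiv\mdeg\ca L\pmod r$. The weightings form a coset of $H_1(\Gamma)+r\bb Z^E$.

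\begin{definition}
We put $\tilde S_{\ca L}=S_{\Lambda(\ca L)}$, where $\Lambda(\ca L)_s$ is generated by $\ghost_s^\gp$ and the elements $\frac1r\langle w,\gamma\rangle$, for $w$ a weighting and $\gamma\in H_1(\Gamma)$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\'Etale locally $X/S$ has a section through the smooth locus, so we can write $\ca L=\ca L_0\otimes\ca F^{\otimes r}$ with $\ca L_0$ of total degree zero. Let $a\in\LogPic^0_{X/S}(S)$ be the class of $\ca L_0$. Tensoring with $\ca F$ identifies $S(a/r)$ with $S(\ca L^{1/r})$. The bundles $\ca L$ and $\ca L_0$ have the same weightings, so $\Lambda(\ca L)=\Lambda(a)$ by Lemma \ref{lem:trop}. Hence Theorem \ref{thm:log} shows that $S(\ca O^{1/r})$ and $S(\ca L^{1/r})$ pull back to an extension over $\tilde S_{\ca L}$ as in (1). In (2) and (3), a lift gives an adapted extension by pullback. In the other direction Theorem \ref{thm:log} gives lifts \'etale locally, and these glue by uniqueness.
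\end{proof}

The other properties of $\tilde S_{\ca L}\to S$ listed in the introduction follow from Section \ref{sec:rootstacks} and the definition. Condition $(*)$ over a trait extends the criteria of \cite{Ch09} to all residue characteristics.

\begin{corollary}\label{cor:trait}
Let $S$ be the spectrum of a discrete valuation ring, and suppose that $X$ is generically smooth, with nodes of thickness $m_e$. Let $d$ be the greatest common divisor of $r$ and all the integers $\sum_ew(e)\gamma(e)m_e$. An extension exists over a dominating discrete valuation ring if and only if its ramification index is a multiple of $r/d$. \qed
\end{corollary}

\subsection{The stabilisers}
Two distinct non-separating edges $e$, $e'$ form a \emph{cut pair} if removing both disconnects $\Gamma$. The two sides are then two-tails, and every two-tail arises in this way. Equivalently, the functionals $\gamma\mapsto\gamma(e)$ and $\gamma\mapsto\gamma(e')$ on $H_1(\Gamma)$ agree up to sign. This partitions the non-separating edges into classes, the C1-sets of \cite{CV}; we write $\ca C$ for the set of classes. We orient the edges of each class $C$ so that they give the same functional $\gamma\mapsto\gamma(C)$, and put $\ell_C=\sum_{e\in C}\ell_e$. Let $n_C$ be the order of the subgroup of $\bb Z/r$ generated by the degrees of $\ca L$ on the two-tails cut out by pairs in $C$.

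\begin{proposition}\label{prop:stabilisers}
We have $\Lambda(\ca O)_s=\ghost_s^\gp+\sum_{C\in\ca C}\bb Z\,\ell_C/r$, and
\[
\Lambda(\ca L)_s/\Lambda(\ca O)_s\cong I:=\on{im}\Bigl(H_1(\Gamma)\to\bigoplus_{C\in\ca C}\bb Z/n_C,\quad\gamma\mapsto(\gamma(C))_C\Bigr).
\]
The stabiliser of $\tilde S_{\ca L}$ at $s$ is isomorphic to $\mu_r^{\ca C}\times\sheafhom(I,\bb G_m)$.
\end{proposition}
\begin{proof}
The first assertion is dual to the monodromy computation in \cite{PdJ}; we give a direct argument. We have $\langle\gamma,\gamma'\rangle=\sum_C\gamma(C)\gamma'(C)\ell_C$, so it suffices to write each $\pm\ell_C$ in this form. Contract the separating edges, and all but one edge of each class. This does not change $H_1$, and the resulting graph has no separating edges and no cut pairs. Let $e$ be the edge representing $C$. If it is a loop, take $\gamma=\gamma'=e$. Otherwise, by Menger's theorem, its endpoints are joined by two edge-disjoint paths avoiding $e$. Closing these up with $e$ gives two cycles with only that edge in common.

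Now fix a weighting $w$ and put $w_C=\sum_{e\in C}w(e)\ell_e$, so that $\langle w,\gamma\rangle=\sum_C\gamma(C)w_C$. Multiplication by $r$ identifies $\Lambda(\ca L)_s/\Lambda(\ca O)_s$ with the image of
\[
H_1(\Gamma)\to\bigoplus_C(\bb Z/r)^C/\langle\ell_C\rangle,\qquad\gamma\mapsto(\gamma(C)w_C)_C .
\]
The order of $w_C$ in the $C$th summand is the order of the subgroup of $\bb Z/r$ generated by the differences $w(e)-w(e')$ with $e,e'\in C$. Summing $\partial w$ over a side $Z$ of the cut pair gives $w(e)-w(e')\equiv\pm\deg\ca L|_Z$. So this order is $n_C$, which proves the second assertion. The third follows because $(\bb Z/r)^{\ca C}$ is an injective $\bb Z/r$-module.
\end{proof}

In particular, $\tilde S_{\ca O}$ is locally the fibre product of the classical $r$th root stacks of the functions $\prod_{e\in C}t_e$.

\subsection{Comparison to earlier root stacks}

\subsubsection{The root stack of Holmes and Orecchia}
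The stack $\tilde S$ of \cite[\S4.2]{HO} extracts $r$th roots of the elements $\langle\gamma,\gamma'\rangle$, so it is $\tilde S_{\ca O}$.

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Each functional $\gamma\mapsto\gamma(C)$ is surjective onto $\bb Z$. So $I=0$ if and only if every $n_C$ is $1$, and the first claim follows from Proposition \ref{prop:stabilisers}.

Suppose that $\Lambda(\ca L)_s\ne\Lambda(\ca O)_s$. Choose integers $m_e$ such that the functional $\ell_e\mapsto m_e$ is integral on $\Lambda(\ca O)_s$ but not on $\Lambda(\ca L)_s$. After adding multiples of $r$ we may assume that they are positive. If $X/S$ is versal, there is a trait in $S$ centred at $s$ with thicknesses $m_e$. It lifts to $\tilde S_{\ca O}$ by Lemma \ref{lem:sections}, but carries no extension by Corollary \ref{cor:trait}. So $\tilde S_{\ca O}$ carries none.

Finally, $\omega^{\otimes k}$ has degree $2kj$ on a two-tail of arithmetic genus $j$, and $j=1$ occurs in $\Mbar_g$ when $g\ge3$.
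\end{proof}

The discrepancy comes from the proof of \cite[Lemma 4.2]{HO}, which treats all line bundles as tropically trivial; compare Lemma \ref{lem:trop}. It can also be seen without log geometry.

\begin{example}
Let $X$ be a regular curve of genus one over $S=\Spec\bb C[[t]]$ whose closed fibre is a cycle of $r\ge2$ lines. Let $\ca L=\ca O(p_1-p_0)$, where $p_0$ and $p_1$ are sections through adjacent components. The cycle has total thickness $r$, so $\tilde S_{\ca O}\to S$ has a section. A finite flat torsor over $S$ is \'etale, and so has a section too. But $\ca L$ generates the component group $\bb Z/r$ of the N\'eron model, so it has no $r$th root over $\bb C((t))$.
\end{example}

\subsubsection{Roots at every node}
Twisted curves, as used in \cite{Ch08}, extract a root at each node separately. Every $1$-chain is a weighting for some line bundle defined \'etale locally on $S$. Taking a single non-separating edge $e$ as the chain gives the element $\ell_e/r$. So separate roots at the non-separating nodes are exactly what is needed to treat all such line bundles at once.

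For a single line bundle far fewer may suffice. If $h=h_1(\Gamma)\ge2$, the contracted graph in the proof of Proposition \ref{prop:stabilisers} has all valences at least three, so $\#\ca C\le3h-3$. Also $\#I\le r^h$. For $g\ge2$ the stabilisers of $\tilde S_{\ca L}\to S$ therefore have order at most $r^{4g-3}$, however many nodes there are. For a cycle of $m$ components the stabiliser is $\mu_r\times\mu_{n_C}$, in place of $\mu_r^m$.

\section{An extension which does not come from the root stack}\label{sec:counter}

In this section we prove Theorem \ref{thm:counter}. Let $k$ be algebraically closed of characteristic $p\ge5$. In a domain, we write $v\sim v'$ if $v/v'$ is a $p$th power in the fraction field. Since $c^p-1=(c-1)^p$, we have the following.
\begin{itemize}
\item[(P)] If $v\sim v'$ are distinct units of a discrete valuation ring of characteristic $p$, then the valuation of $v-v'$ is divisible by $p$.
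\end{itemize}

\subsection{Twisted Kummer extensions}
Let $V$ be a normal integral $\bb F_p$-scheme. A $\mu_p$-torsor on $V$ is determined by its generic Kummer class $q$. Write $\ca E(q)$ for the extension of $\bb Z/p$ by $\mu_p$, killed by $p$, whose fibre over $1$ is this torsor. For $\alpha,\beta\in\bb F_p^\times$, an isomorphism $\ca E(q)\to\ca E(q')$ inducing $\alpha$ on $\mu_p$ and $\beta$ on $\bb Z/p$ exists if and only if $q^\alpha\sim q'^\beta$. It is unique, because $\mu_p(V)=1$.

Suppose that $V\to V_0$ is \'etale and Galois with group $\Theta=\{\theta_\zeta:\zeta\in\bb F_p^\times\}\cong\bb F_p^\times$, and let $\alpha,\beta\colon\bb F_p^\times\to\bb F_p^\times$ be characters. By the above, $\ca E(q)$ has a descent datum inducing $\alpha$ on $\mu_p$ and $\beta$ on $\bb Z/p$ if and only if $\theta_\zeta(q)\sim q^{\beta(\zeta)/\alpha(\zeta)}$ for all $\zeta$, and this datum is unique. We write $\ca E^{\alpha,\beta}(q)$ for the resulting group scheme over $V_0$. We say that $q$ has \emph{weight two} if $\theta_\zeta(q)\sim q^{\zeta^2}$ for all $\zeta$.

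Let $\AH(z)=1+z+\cdots\in\bb F_p[[z]]$ be the Artin--Hasse exponential. It satisfies $\AH(\zeta z)=\AH(z)^{[\zeta]}$, where $[\zeta]\in\bb Z_p$ is the Teichm\"uller lift of $\zeta\in\bb F_p^\times$.

\begin{lemma}\label{lem:AH}
Let $(B,\fm)$ be a complete noetherian local domain of characteristic $p$ with an action of $\Theta$, and let $v\in1+\fm$ have weight two.
\begin{enumerate}
\item We have $v\sim\AH(b)$ for some $b\in\fm$ with $\theta_\zeta(b)=\zeta^2b$ for all $\zeta$.
\item Suppose that $B$ is a discrete valuation ring with a uniformiser $s$ such that $\theta_\zeta(s)=\zeta s$, and that $v\in1+s^{p+1}B^\times$. Then we may take $b=cs^{p+1}$ with $c$ an invariant unit.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $1+\fm$ is a $\bb Z_p[\Theta]$-module. Put $v'=\prod_\zeta\theta_\zeta(v)^{[\zeta]^{-2}/(p-1)}$. Then $v'\sim v$ and $\theta_\zeta(v')=v'^{[\zeta]^2}$. The map $\AH\colon\fm\to1+\fm$ is bijective, and $b=\AH^{-1}(v')$ satisfies (1). In case (2) we have $v'\in1+s^{p+1}B$, and (P) gives $v'\equiv v\bmod s^{p+2}$. So $b/s^{p+1}$ is a unit, and it is invariant because $\zeta^{p+1}=\zeta^2$.
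\end{proof}

\subsection{A local model}

\begin{lemma}\label{lem:local}
Let $\Theta$ act on $k[[\sigma]]$ by $\theta_\zeta(\sigma)=\zeta\sigma$. There are characters $\alpha$, $\beta$ with $\beta(\zeta)/\alpha(\zeta)=\zeta^2$ such that the group scheme $\ca E^{\alpha,\beta}(\AH(\sigma^{p+1}))$ over $k((\sigma^{p-1}))$ has a finite flat model over $k[[\sigma^{p-1}]]$.
\end{lemma}
\begin{proof}
The model will be $E[p]$, where $E$ is the universal deformation in characteristic $p$ of a supersingular elliptic curve over $k$. Choose a formal parameter $z$ on $E$, and let $\partial$ be the invariant derivation with $(\partial z)(0)=1$. Write $[p](z)=\mathsf V(z^p)$. By \cite[\S12.4]{KM}, the Hasse invariant $\lambda$ is a uniformiser of the base $k[[\lambda]]$, we have $\partial^p=\lambda\partial$ and $\mathsf V(z')=\lambda z'+\cdots$, and $\mathsf V\bmod\lambda$ vanishes to order $p$. Hence
\[
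B=k[[\lambda,z']]/(\mathsf V(z')/z')=k[[z']]
\]
is totally ramified of degree $p-1$ over $k[[\lambda]]$. So $B=k[[\sigma]]$ with $\sigma^{p-1}=\lambda$.

Over $k((\sigma))$ the point $z'$ identifies the \'etale quotient of $E[p]$ with $\bb Z/p$. The derivation $D=\partial/\sigma$ satisfies $D^p=D$, and so identifies the kernel of Frobenius with $\mu_p$. The fibre of Frobenius over the point $z'$ is the spectrum of $B[z]/(z^p-z')=k[[z]]$, on which $\partial$ acts as a unit times $d/dz$. Thus $E[p]=\ca E(\eta^p)$ over $k((\sigma))$, for any $\eta\in k((z))^\times$ with $D\eta=\eta$.

The logarithmic derivative $\eta^{-1}d\eta/dz=\sigma/\partial z$ has $z$-adic valuation $p$. So the valuation of $\eta$ is divisible by $p$. Divide $\eta$ by the sum of those of its terms whose exponent is divisible by $p$, which is an element of $k((\sigma))^\times$. We obtain $\eta\in1+z^{p+1}k[[z]]^\times$, and therefore
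\[
q_0:=\eta^p\in1+\sigma^{p+1}B^\times .
\]
The descent datum of $E[p]$ preserves the connected--\'etale sequence, so $E[p]=\ca E^{\alpha,\beta}(q_0)$ over $k((\lambda))$ for some $\alpha$, $\beta$. By (P), the coefficients of $\sigma^{p+1}$ on the two sides of $\theta_\zeta(q_0)\sim q_0^{\beta(\zeta)/\alpha(\zeta)}$ agree, so $\beta(\zeta)/\alpha(\zeta)=\zeta^2$. By Lemma \ref{lem:AH} we have $q_0\sim\AH(c\sigma^{p+1})$ with $c\in k[[\lambda]]^\times$. Now replace $\sigma$ by $c^{1/(p+1)}\sigma$.
\end{proof}

\subsection{The surface}
Put
\[
R_0=k[[x,y]],\qquad F=x^{p+1}+y^{p+1},\qquad R=R_0[s]/(s^{p-1}-F),
\]
and let $\Theta$ act on $R$ over $R_0$ by $\theta_\zeta(s)=\zeta s$. The ring $R$ is a two-dimensional hypersurface with an isolated singularity, so it is a normal domain. Write $\fm$ for its maximal ideal and $K$ for its fraction field. The divisor $s=0$ is the union of the $p+1$ distinct lines $y=\xi x$ with $\xi^{p+1}=-1$. At the generic point of each line, $s$ is a uniformiser and $x$, $y$ are units.

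\begin{lemma}\label{lem:q}
There is a non-zero $q\in sR$ such that:
\begin{enumerate}
\item $\on{div}q$ is $p$ times a Weil divisor;
\item $q$ has weight two;
\item in the local ring at the generic point of each line, $q\sim v$ for some $v\equiv1+yx^{-p}s^{p+1}\bmod s^{p+2}$;
\item $q\notin R^\times(K^\times)^p$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Hensel's lemma there is $\tau\in1+s^2R$ with $\tau+xys^2\tau^2=1$. Put
\[
f=x^p+\tau ys^{p+1},\qquad f'=y^p+\tau xs^{p+1}.
\]
Since $s^{p+1}F=s^{2p}$, we find
\[
ff'=x^py^p+s^{2p}(\tau+xys^2\tau^2)=(xy+s^2)^p .
\]
We have $s^{p+1}=s^2F\in\fm\cdot(x^p,y^p)$, so $(f,f')=(x^p,y^p)$ by Nakayama's lemma. Hence $\on{div}f$ and $\on{div}f'$ have no common component, and $\on{div}f$ is divisible by $p$. Choose positive integers $n_\zeta\equiv-\zeta^{-2}\bmod p$, and put
\[
q=s^p\prod_{\zeta\in\bb F_p^\times}\theta_\zeta(f)^{n_\zeta}.
\]
Then (1) is clear, and (2) follows by reindexing the product. For (3), note that $\theta_\zeta(f)/x^p\equiv1+\zeta^2yx^{-p}s^{p+1}\bmod s^{p+2}$, and that $\sum_\zeta n_\zeta\zeta^2=1$ in $\bb F_p$.

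Suppose that (4) fails. As $k$ is perfect, $q$ is then equivalent to an element of $1+\fm$. By Lemma \ref{lem:AH}(1) we have $q\sim\AH(b)$, with $b$ in the $\zeta^2$-eigenspace of $R=\bigoplus_{i=0}^{p-2}s^iR_0$. Because $p\ge5$, this means that $b=s^2b_1$ with $b_1\in R_0$. By (3) and (P), $b$ cannot have valuation $2$ along any of the lines. So $F$ divides $b_1$, and $b=s^{p+1}b_2$ with $b_2\in R_0$. By (3) and (P) again, the restriction of $b_2$ to the line $y=\xi x$ equals $yx^{-p}=\xi x^{1-p}$. This has a pole at the origin, a contradiction.
\end{proof}

The last step uses the fact that a finite flat group scheme on a punctured regular surface extends over the puncture. The same fact underlies the example of Raynaud, Ogus and Gabber in \cite{dJO}.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The ring $R[1/s]$ is \'etale and Galois over $R_0[1/F]$ with group $\Theta$. In particular it is regular, so by Lemma \ref{lem:q}(1) the element $q$ defines a $\mu_p$-torsor over it. Take $\alpha$, $\beta$ as in Lemma \ref{lem:local}. By Lemma \ref{lem:q}(2) we obtain a finite flat group scheme $G_0=\ca E^{\alpha,\beta}(q)$ over $R_0[1/F]$.

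We claim that $G_0$ has a finite flat model at each height one prime $\fp$ of $R_0$ containing $F$. Let $B_0$ be the completion of $(R_0)_\fp$. By Lemmas \ref{lem:q}(3) and \ref{lem:AH}(2), applied to $B_0[s]$, we have $q\sim\AH(cs^{p+1})$ with $c\in B_0^\times$. Let $B_1/B_0$ be a finite unramified Galois extension containing a root $c^{1/(p+1)}$. The map
\[
k[[\sigma]]\to B_1[s],\qquad\sigma\mapsto c^{1/(p+1)}s,
\]
is $\Theta$-equivariant, so the model of Lemma \ref{lem:local} pulls back to a model of $G_0$ over $B_1$. The algebra generated by the Galois conjugates of its Hopf algebra is again a finite flat Hopf algebra, and it descends to $B_0$. Lattices over $B_0$ correspond to lattices over $(R_0)_\fp$, and the claim follows.

Intersect the Hopf algebra of $G_0$ with those of these $p+1$ models, inside the generic fibre. The result is a finite reflexive $R_0$-algebra, and it is free because $R_0$ is regular of dimension two. The Hopf structure maps preserve it, since they do so in codimension one. Thus $G_0$ extends to a finite flat group scheme over $R_0$. Let $G$ be its pullback to $S=\Spec R$. Over $R[1/s]$ we have $G=\ca E(q)$.

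Finally, let $X/S$ be the Tate curve with parameter $q\in\fm$. It is prestable, and its closed fibre has one node, with smoothing parameter $q$. It is smooth over $U=\Spec R[1/q]\subseteq\Spec R[1/s]$, and $J[p]=\ca E(q)$ there \cite[\S\S8.7--8.8]{KM}. So $G$ extends $J[p]$. But $(*)$ fails by Lemma \ref{lem:q}(4), so $\tilde S_{\ca O}\to S$ has no section by Lemma \ref{lem:sections}.
\end{proof}

\end{document}
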